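\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\BB{\mathcal B}
\def\VV{\mathcal V}
\def\WW{\mathcal W}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}

\begin{document}

\title{Homological Lagrangian monodromy from a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12, 53D35, 32Q65}

\begin{abstract}
Hu, Lalonde and Leclercq proved that a Hamiltonian diffeomorphism mapping a closed weakly exact Lagrangian submanifold to itself induces the identity on its homology. We give a short proof that uses neither Floer homology nor Gromov compactness. It takes place on one planar domain and rests on an elementary decay estimate for the energy.
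\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a closed Lagrangian submanifold of dimension $n$ in a symplectic manifold $(M,\omega)$. Every Hamiltonian diffeomorphism of $M$ that maps $L$ onto itself acts on the homology of $L$, and the automorphisms obtained in this way form the \emph{homological Lagrangian monodromy group}. Yau \cite{Yau} found that, over $\ZZ$, this group has order two for the monotone Clifford and Chekanov tori of $\CC^2$. Hu, Lalonde and Leclercq \cite{HLL} showed that it is trivial when $L$ is \emph{weakly exact}, that is, when every disc with boundary on $L$ has zero symplectic area.

\medskip
Both proofs in \cite{HLL} go through Floer homology, the PSS isomorphism and a relative Seidel morphism. The lightest proof known to us is due to Porcelli \cite{P1,P2}, who builds on work of Hofer \cite{Hofer} and also treats generalised homology theories and Hamiltonian homeomorphisms. He considers holomorphic discs on a long convex domain, with a boundary condition that follows the isotopy. Evaluation of these discs at a boundary point has degree one, and the discs become pinched as the domain grows. No gluing is involved, but Gromov compactness is. In \cite{P2} it is applied once to the moduli space and once more to domains of diverging length. The limits form a second moduli space, on a half-infinite domain, and the pinching is deduced from the asymptotics of its elements.

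\medskip
We keep Porcelli's geometric scheme and replace all of this compactness theory by one differential inequality. There are no bubbles, no removal of singularities, no infinite strips and no limit of domains, and the almost complex structure is never varied. Apart from standard topology, we quote only Morrey's lemma and the basic elliptic theory of the Cauchy--Riemann operator on a disc. The result is the theorem of \cite{HLL} in the following form.

\begin{theorem}\label{thm:main}
Let $L$ be a closed weakly exact Lagrangian submanifold of a closed, or more generally geometrically bounded, symplectic manifold $(M,\omega)$. Let $g_{t\in[0,1]}$ be a Hamiltonian diffeotopy with $g_0=\id$ and $g_1(L)=L$. Then $g_1|_L$ induces the identity on $H_*(L;\ZZ_2)$. If $L$ is orientable and relatively spin, it also induces the identity on $H_*(L;\ZZ)$ and $H_*(L;\QQ)$.
\end{theorem}

Relatively spin means that $w_2(L)$ is the restriction of a class in $H^2(M;\ZZ_2)$. Over $\ZZ$ and $\QQ$, it is further assumed in \cite{HLL} that $g_1|_L$ preserves the orientation. This assumption is known to be superfluous \cite{P1,Smith}, and we do not use it.

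\medskip
The proof runs as follows. We solve Floer's equation for the Hamiltonian $\tau H$, where $H$ generates $g_t$ and $0\le\tau\le1$, on a convex domain of height one, with the whole boundary mapped to $L$. We record the values of a solution $u$ at the boundary points $0$ and $i$. For $\tau=0$ the solutions are constant, so the pairs $(u(0),u(i))$ trace out the diagonal of $L\times L$. For $\tau=1$ and a long domain, these pairs lie near the graph of $g_1|_L$. Letting $\tau$ vary gives a bordism between the two families, and the theorem follows by Poincar\'e duality.

The closeness to the graph and the compactness of the bordism both come from Lemma~\ref{lem:decay}. Its method, in which an isoperimetric inequality forces the energy to decay, goes back to Morrey \cite{Morrey}. It is familiar for holomorphic curves of small energy \cite{Gromov}, \cite[Chapter~4]{MS}. What we exploit is that, under weak exactness, it works for any bounded energy and at every scale, with an exponent that does not depend on the domain.

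\medskip
A condition on $M$ at infinity is tacit in \cite{HLL}, and it cannot simply be dropped. Some symplectizations $X$ contain a closed exact Lagrangian $\Lambda$ that a Hamiltonian isotopy carries to a disjoint copy $\Lambda'$ \cite{DR}. In $X\times X$, move the first factor of $\Lambda\times\Lambda$ forwards along this isotopy and that of $\Lambda'\times\Lambda'$ backwards. Then do the same with the second factors. The two pieces stay disjoint, so a Hamiltonian diffeotopy induces this motion, and it exchanges the two components of an exact Lagrangian.

\medskip
Section~\ref{sec:floer} sets up the equation and proves the estimate. Section~\ref{sec:proof} deduces the theorem, granting the existence of the bordism, which is constructed in Section~\ref{sec:bordism}.

\section{Floer's equation on a convex domain}\label{sec:floer}

\subsection{The setting}
We may assume that $M$ is connected and $L$ is non-empty, so that $\omega$ also vanishes on spheres. Geometric boundedness \cite{ALP} means that $M$ has an almost complex structure $J$ and a complete metric, with sectional curvature bounded above and positive injectivity radius, such that
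$$|\xi|^2\le c\,\omega(\xi,J\xi)\qquad\text{and}\qquad|\omega(\xi,\eta)|\le c\,|\xi|\,|\eta|$$
for some constant $c$. In particular $J$ is bounded. We fix these data and write $d$ for the distance. Let $X_t$ be the vector field generating $g_t$, with $\omega(X_t,\cdot)=dH_t$. Cutting off $H$ away from $\bigcup_tg_t(L)$ does not change $g_t|_L$, so we take $H$ to have compact support.

Write $z=s+it$, and let $B_r(z)\subset\CC$ be the open disc of radius $r$ about $z$. Given $T\ge2$, choose a compact convex domain $\Sigma$ with smooth boundary such that
$$[-T,T]\times[0,1]\ \subset\ \Sigma\ \subset\ \RR\times[0,1].$$
For $\tau\in[0,1]$, a \emph{$\tau$-solution} is a smooth map $u:(\Sigma,\partial\Sigma)\to(M,L)$ satisfying
\begin{equation}\label{eq:floer}
F(\tau,u):=\partial_su+J\big(\partial_tu-\tau X_t(u)\big)=0,
\end{equation}
or equivalently $\partial_tu=J\partial_su+\tau X_t(u)$. Weak exactness gives $\int_\Sigma u^*\omega=0$. For $\tau=0$ the integrand is $\omega(\partial_su,J\partial_su)$, so the $0$-solutions are exactly the constant maps to $L$.

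\subsection{Decay of the energy}
We put $|dv|^2=|\partial_sv|^2+|\partial_tv|^2$.

\begin{lemma}\label{lem:decay}
For all $K,E\ge0$ there is an exponent $\alpha\in(0,1]$, independent of $\Sigma$, with the following property. Let $z\in\Sigma$, $\rho>0$ and $\kappa\ge0$. Let $v:\Sigma\to M$ be a smooth map that sends $\partial\Sigma\cap B_\rho(z)$ to $L$ and satisfies
\begin{equation}\label{eq:quasi}
|dv|^2\le K\,\omega(\partial_sv,\partial_tv)+\kappa,\qquad\int_\Sigma|dv|^2\le E.
\end{equation}
Then, for $0<r\le\rho$,
$$e(r):=\int_{\Sigma\cap B_r(z)}|dv|^2\ \le\ (E+\pi\kappa\rho^2)\,(r/\rho)^\alpha.$$
\end{lemma}

\noindent{\it Proof:}
For almost every $r<\rho$ the circle $\partial B_r(z)$ is transverse to $\partial\Sigma$. The convex set $\Omega=\Sigma\cap\overline{B_r(z)}$ is then a disc with piecewise smooth boundary. Let $\ell$ be the length of $v$ along $\Sigma\cap\partial B_r(z)$. The boundary of $\Omega$ is either the whole circle, or it consists of arcs of $\partial\Sigma$ and of circular arcs ending on $\partial\Sigma$. Thus $v(\partial\Omega)$ lies within distance $\ell$ of a set $S$, which is a point in the first case and $L$ in the second.

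There is an $\ell_0>0$, depending only on $M$ and $L$, such that shortest geodesics retract the closed $\ell_0$-neighbourhood of any such $S$ onto $S$ through uniformly Lipschitz maps. Suppose that $\ell\le\ell_0$, and apply this retraction to $v|_{\partial\Omega}$. Only the circular arcs move. Their images have total length $\ell$ and move by at most $\ell$, so they sweep out a symplectic area of absolute value at most $c_0\ell^2$, with $c_0$ depending only on $M$ and $L$. The swept surface and $v|_\Omega$ together form a sphere or a disc with boundary on $L$, whose symplectic area is zero. Hence $\int_\Omega v^*\omega\le c_0\ell^2$, and \eqref{eq:quasi} gives
$$e(r)\le Kc_0\,\ell^2+\pi\kappa r^2.$$
If instead $\ell>\ell_0$, we simply have $e(r)\le E\le(E/\ell_0^2)\,\ell^2$.

By the Cauchy--Schwarz inequality, $\ell^2\le2\pi r\,e'(r)$. Define $\alpha$ by
$$1/\alpha=\max\big(1,\ 2\pi Kc_0,\ 2\pi E/\ell_0^2\big).$$
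In both cases $e\le re'/\alpha+\pi\kappa r^2$. The Lipschitz function $f=e+\pi\kappa r^2$ therefore satisfies $\alpha f\le rf'$ almost everywhere. So $r^{-\alpha}f(r)$ is non-decreasing, and $f(r)\le f(\rho)(r/\rho)^\alpha$.
\qed

\subsection{Two consequences}
We recall Morrey's lemma. Let $Q\subset\CC$ be compact and convex with non-empty interior, let $0<\alpha\le1$, and let $v:Q\to M$ be smooth. If $\int_{Q\cap B_r(z)}|dv|^2\le Ar^\alpha$ for all $z\in Q$ and $r\le1$, then
\begin{equation}\label{eq:morrey}
d\big(v(z),v(z')\big)\le C_{Q,\alpha}\sqrt A\;|z-z'|^{\alpha/2}\qquad\text{for all }z,z'\in Q.
\end{equation}
This is the scalar statement \cite[Lemmas 7.16, 7.18 and Theorem 7.19]{GT} applied to the functions $d(v(\cdot),x)$, $x\in M$.

\begin{corollary}\label{cor:two}
{\rm(a)} For fixed $\Sigma$, the $\tau$-solutions with $\tau\in[0,1]$ form an equicontinuous family.

{\rm(b)} There are constants $C,\alpha>0$, independent of $T$ and $\Sigma$, such that every $1$-solution satisfies
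$$d\big(u(0),g_1^{-1}(u(i))\big)\le C\,(T-1)^{-\alpha/2}.$$
\end{corollary}

\noindent{\it Proof:}
(a) Since $X$ and $J$ are bounded, equation \eqref{eq:floer} gives
$$|\partial_su|^2\le c\,\omega(\partial_su,\partial_tu)+C_1|\partial_su|,\qquad|du|^2\le C_1(|\partial_su|^2+1)$$
for a constant $C_1$. So the first inequality of \eqref{eq:quasi} holds for $u$, with $K$ and $\kappa$ independent of $(\tau,u)$. As $\int_\Sigma u^*\omega=0$, the second holds with $E=\kappa\cdot\mathrm{area}(\Sigma)$. Now apply Lemma~\ref{lem:decay} with $\rho=1$ at every $z\in\Sigma$, and then \eqref{eq:morrey} with $Q=\Sigma$.

(b) Put $v(s+it)=g_t^{-1}(u(s+it))$. Then $dg_t(\partial_sv)=\partial_su$ and $dg_t(\partial_tv)=J\partial_su$. Since $g_t$ is symplectic,
$$\omega(\partial_sv,\partial_tv)=\omega(\partial_su,J\partial_su)=\omega(\partial_su,\partial_tu)+\partial_s(H_t\circ u).$$
The differentials of the maps $g_t^{-1}$ are uniformly bounded, so the first equality yields $|dv|^2\le K\omega(\partial_sv,\partial_tv)$ with $K$ independent of $\Sigma$ and $u$. Integrate the second equality over $\Sigma$. The first term on the right contributes zero. The last contributes at most $\max H-\min H$, because $\Sigma$ has height one and meets each horizontal line in an interval. Thus $v$ satisfies \eqref{eq:quasi} with $\kappa=0$ and $E=K(\max H-\min H)$.

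Let $Q=[0,1]\times[0,1]$. For $z\in Q$, the set $\partial\Sigma\cap B_{T-1}(z)$ lies on the lines $t=0$ and $t=1$. It is mapped to $L$ by $v$, \emph{because $g_0(L)=g_1(L)=L$}. Lemma~\ref{lem:decay} with $\rho=T-1$ shows that \eqref{eq:morrey} applies on $Q$ with $A=E(T-1)^{-\alpha}$. It remains to note that $v(0)=u(0)$ and $v(i)=g_1^{-1}(u(i))$.
\qed

\section{Proof of the theorem}\label{sec:proof}

Choose $\delta>0$ such that any two maps to $L$ that are pointwise $\delta$-close are homotopic in $L$. By Corollary~\ref{cor:two}(b), we can fix $\Sigma$ once and for all so that every $1$-solution satisfies
\begin{equation}\label{eq:close}
d\big(u(0),g_1^{-1}(u(i))\big)<\delta.
\end{equation}
In the next section we perturb the space of all solutions into a manifold and obtain the following statement.

\begin{prop}\label{prop:bordism}
There are a compact $(n+1)$-manifold $\WW$ with boundary $L\sqcup\VV$, and continuous maps $\ev_0,\ev_1:\WW\to L$, both equal to the identity on $L$, such that $d(\ev_0,g_1^{-1}\circ\ev_1)<\delta$ on $\VV$. If $L$ is orientable and relatively spin, then $\WW$ is orientable.
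\end{prop}

\noindent{\it Proof of Theorem~\ref{thm:main}:}
Take coefficients in $\ZZ_2$, or in $\ZZ$ or $\QQ$ if $L$ is orientable and relatively spin. A fundamental class of $\WW$ gives fundamental classes $[L]$ and $[\VV]$ with the same image in $H_n(\WW)$.

Let $x\in H_*(L)$. By Poincar\'e duality, $x=\theta\cap[L]$ for some $\theta\in H^*(L)$. Put $y=(\ev_0^*\theta)|_\VV\cap[\VV]\in H_*(\VV)$. As $\ev_0^*\theta$ restricts to $\theta$ on $L$, the classes $x$ and $y$ have the same image in $H_*(\WW)$. Applying $\ev_0$ and $\ev_1$, we get $\ev_{0*}y=x=\ev_{1*}y$. On $\VV$ the maps $g_1\circ\ev_0$ and $\ev_1$ are homotopic, by the choice of $\delta$. Therefore
$$g_{1*}x=g_{1*}\ev_{0*}y=\ev_{1*}y=x.$$
This proves the theorem.
\qed

\section{Construction of the bordism}\label{sec:bordism}

Fix $p>2$. We use the following standard facts \cite[Appendices B and C]{MS}. A real linear Cauchy--Riemann operator $W^{1,p}\to L^p$ on a bundle of rank $n$ over $\Sigma$, with a totally real boundary condition of Maslov index zero, is Fredholm of index $n$. On maps $\xi:(\Sigma,\partial\Sigma)\to(\CC^n,\RR^n)$, the operator $\partial_s+i\partial_t$ is onto, its kernel consists of the constants, and
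\begin{equation}\label{eq:linear}
\|\xi\|_{W^{1,p}}\le C\big(\|\partial_s\xi+i\partial_t\xi\|_{L^p}+\|\xi\|_{L^p}\big).
\end{equation}
Finally, $W^{1,p}$ solutions of \eqref{eq:floer} are smooth, also when a smooth term $\nu(z,u)$ is added to the equation.

Let $\BB$ be the Banach manifold of $W^{1,p}$ maps $(\Sigma,\partial\Sigma)\to(M,L)$ that are homotopic, as maps of pairs, to a constant. Then $F$ is a smooth section of the bundle over $[0,1]\times\BB$ with fibre $L^p(u^*TM)$. Let $Z$ be its zero set.

\begin{lemma}\label{lem:compact}
The set $Z$ is compact.
\end{lemma}

\noindent{\it Proof:}
Let $(\tau_k,u_k)\in Z$. The maps $u_k$ are equicontinuous by Corollary~\ref{cor:two}(a), and they send $\partial\Sigma$ to the compact set $L$. Passing to a subsequence, we may assume that $\tau_k$ converges and that $u_k$ converges uniformly to a map $u$. We must show that $u_k$ is Cauchy in $W^{1,p}$ near each $z\in\Sigma$.

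Take a chart in which $J=i$ at $u(z)$ and, if $z\in\partial\Sigma$, in which $L$ is $\RR^n$. Near $z$ the equation reads $\partial_su_k+J_k\partial_tu_k=h_k$, where $J_k=J(u_k)$ and $h_k$ converge uniformly. On a small neighbourhood of $z$, and for large $k$, the matrices $J_k$ are so close to $i$ that \eqref{eq:linear} holds with $J_k$ in place of $i$ and $2C$ in place of $C$, for all $\xi$ supported there. Applied to a cut-off of $u_k$, this bounds $u_k$ in $W^{1,p}$ near $z$. Consequently
$$(\partial_s+J_k\partial_t)(u_k-u_l)=h_k-h_l+(J_l-J_k)\partial_tu_l$$
tends to zero in $L^p$ near $z$. The same estimate, applied to a cut-off of $u_k-u_l$, completes the proof.
\qed

\medskip
\noindent{\it Proof of Proposition~\ref{prop:bordism}:}
We use the usual finite-dimensional reduction. At a point of $Z$, the derivative of $F$ in $u$ is a Cauchy--Riemann operator of index $n$. It is onto when $\tau=0$, since $u$ is then constant. When $\tau>0$, its cokernel is spanned by finitely many smooth sections of $u^*TM$. Each of these has the form $\tau\nu(z,u(z))$, where $\nu$ is a smooth vector field on $M$ depending on $z\in\Sigma$. Surjectivity is an open condition and $Z$ is compact. So there are $\nu_1,\dots,\nu_N$ for which
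$$\widetilde F(\tau,u,a)=F(\tau,u)+\tau\sum_{j=1}^Na_j\nu_j(\cdot,u),\qquad a\in\RR^N,$$
has surjective derivative in $(u,a)$ at every point of $Z\times\{0\}$.

Let $Y$ be the set of zeros of $\widetilde F$ at which this derivative is surjective, with the points removed at which $\tau=1$ and \eqref{eq:close} fails. By the implicit function theorem, $Y$ is a manifold of dimension $n+N+1$, with boundary $Y\cap\{\tau=0\text{ or }1\}$. Moreover,
$$Y\cap\{a=0\}=Z\times\{0\},\qquad Y\cap\{\tau=0\}=\{0\}\times L\times\RR^N.$$
Let $Y_0$ be a compact neighbourhood of $Z\times\{0\}$ in $Y$. Its frontier in $Y$ is compact and misses $\{a=0\}$. Hence, for all small $b\in\RR^N$, the level $\{a=b\}$ misses this frontier, and $\{0\}\times L\times\{b\}\subset Y_0$. By Sard's theorem we can take such a $b$ to be a regular value of $a$ on both $Y$ and $\partial Y$. Then $\WW=Y_0\cap\{a=b\}$ is a compact $(n+1)$-manifold. Its boundary consists of the constant maps $L$ at $\tau=0$ and of a manifold $\VV$ at $\tau=1$, on which \eqref{eq:close} holds. We set $\ev_0=u(0)$ and $\ev_1=u(i)$. This proves the first assertion.

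\medskip
For the second we recall the standard argument \cite[Chapter~8]{FOOO}. Let $D$ be the derivative of $\widetilde F$ in $u$. The variables $\tau$ and $a$ contribute trivial bundles, so the top exterior power of $T\WW$ is isomorphic to the determinant line bundle $\det D$. We show that $\det D$ is trivial along every loop in $\WW$.

Such a loop gives a map of the solid torus $S^1\times\Sigma$ to $M$ that sends the boundary torus to $L$. Let $\mathcal E$ and $\mathcal F$ be the pull-backs of $TM$ to the solid torus and of $TL$ to its boundary. The bundle $\mathcal F$ is orientable. Also $w_2(\mathcal F)=0$, because this class extends over the solid torus. Add to $(\mathcal E,\mathcal F)$ the trivial pair $(\CC^2,\RR^2)$ with the operator $\partial_s+i\partial_t$. This does not change $\det D$, and it makes $\mathcal F$ trivial.

A frame of $\mathcal F$ is a complex frame of $\mathcal E$ along the torus. It extends over a meridian disc because the Maslov index is zero, and then over the remaining $3$-cell because $\pi_2(GL_{n+2}(\CC))=0$. In this frame we have a loop of Cauchy--Riemann operators on the fixed pair $(\CC^{n+2},\RR^{n+2})$. These operators form a convex set, so $\det D$ is trivial along the loop.
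\qed

\end{document}
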